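\documentclass{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\TI}{\mathit{TI}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}

\begin{document}
\title[Tur\'{a}n inequalities of all orders]{Tur\'{a}n inequalities of all orders for orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence satisfies the Tur\'{a}n inequality of order $d$ if its Jensen polynomials of degree $d$ have only real zeros. We prove that for Jacobi polynomials, in any positive normalization and for any $d$, this inequality holds on $[-1,1]$ once it holds at $x=\pm1$. For the normalization $p_k(1)=1$ it holds if and only if $\beta-\alpha\in\{0,1,\dots,d-2\}\cup[d-2,\infty)$; the case $d=2$ is Gasper's theorem. Conversely, we show that higher order inequalities determine the three term recurrence. For symmetric polynomials the third order inequality singles out the Hermite and the ultraspherical families, which answers a question of Krasikov. In the Szeg\H{o} class the seventh order inequality leaves only Jacobi polynomials and one elementary family.
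\end{abstract}

\maketitle

\section{Introduction}

Consider orthogonal polynomials $p_k(x)$ generated from $p_0=1$ by the recurrence
\begin{equation}\label{rec}
xp_k=b_kp_{k+1}+a_kp_k+c_kp_{k-1},\qquad c_0=0,\quad b_kc_{k+1}>0 .
\end{equation}
Tur\'{a}n's inequality $p_k^2-p_{k-1}p_{k+1}\ge0$ is the first step of a hierarchy. To a real sequence $u=\{u_k\}$ attach the Jensen polynomials
$$J_{d,n}(u;z)=\sum_{i=0}^d\binom di u_{n+i}z^i ,$$
and let $N_{d,n}(u)$ be the number of their nonreal zeros, counted with multiplicity (we put $N_{d,n}=0$ for the zero polynomial). We say that $u$ satisfies the \emph{Tur\'{a}n inequality of order $d\ge2$}, briefly $\TI_d$, if $N_{d,n}(u)=0$ for all $n\ge0$. Thus $\TI_2$ is Tur\'{a}n's inequality. Computing the discriminant of a cubic shows that $\TI_3$ is Ma\v{r}\'{\i}k's inequality \cite{marik}
\begin{equation}\label{marik}
S_k=4(u_k^2-u_{k-1}u_{k+1})(u_{k+1}^2-u_ku_{k+2})-(u_ku_{k+1}-u_{k-1}u_{k+2})^2\ge0
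\end{equation}
for $k\ge1$. A related family consists of Patrick's inequalities \cite{patrick}
\begin{equation}\label{patr}
T_k^{(m)}=\frac12\sum_{j=0}^{2m}(-1)^{j+m}\binom{2m}{j}u_{k-m+j}u_{k+m-j}\ge0,\qquad k\ge m .
\end{equation}
This paper asks which orthogonal polynomials satisfy these inequalities with $u_k=p_k(x)$.

For $d=2$ much is known. There are general criteria in terms of the coefficients of (\ref{rec}), due to R.~Szwarc \cite{szwarc}, I.~Krasikov \cite{kr11} and S.~Kahler \cite{kahler}, and there is a recent approach through the differential equation \cite{kounchev}. For the Jacobi polynomials
$$R_k(x)=P_k^{(\alpha,\beta)}(x)/P_k^{(\alpha,\beta)}(1),\qquad\alpha,\beta>-1,$$
G.~Gasper \cite{gasper} solved a problem of S.~Karlin and G.~Szeg\H{o} \cite{ks} by proving that $\TI_2$ holds on $[-1,1]$ exactly when $\beta\ge\alpha$.

For $d\ge3$ the known results come from explicit generating functions, a method going back to Szeg\H{o} \cite{szego48}. It gives all the inequalities for Hermite, Laguerre and ultraspherical polynomials, see H.~Skovgaard \cite{skov} and D.K.~Dimitrov \cite{dimit}. Krasikov \cite{kr05} showed that higher order inequalities lead to sharper bounds on the extreme zeros, and asked for conditions on the recurrence under which (\ref{marik}) and (\ref{patr}) hold. For the monic symmetric recurrence
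\begin{equation}\label{recsym}
p_{k+1}=xp_k-c_kp_{k-1}
\end{equation}
he found such conditions for $T_k^{(2)}$ and left the case of $S_k$ open; see also \cite{kr11}.

Our first result settles the Jacobi case in every order. Put
$$W_d=\{0,1,\dots,d-2\}\cup[d-2,\infty).$$

\begin{theorem}\label{thjac}
Let $\alpha,\beta>-1$, and let $p_k=\gamma_kR_k$ with arbitrary $\gamma_k>0$. Then for all $d\ge2$, $n\ge0$ and $x\in[-1,1]$,
\begin{equation}\label{ends}
N_{d,n}(\{p_k(x)\})\le N_{d,n}(\{p_k(1)\})+N_{d,n}(\{p_k(-1)\}).
\end{equation}
In particular:

\noindent$(i)$ the polynomials $R_k$ satisfy $\TI_d$ on $[-1,1]$ if and only if $\beta-\alpha\in W_d$;

\noindent$(ii)$ the polynomials $P_k^{(\alpha,\beta)}$ satisfy $\TI_d$ on $[-1,1]$ if and only if $\alpha,\beta\in W_d$;

\noindent$(iii)$ the function $\sum_kR_k(x)z^k/k!$ is in the Laguerre--P\'{o}lya class for all $x\in[-1,1]$ if and only if $\beta-\alpha$ is a nonnegative integer.
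\end{theorem}

For example, $R_k$ satisfy (\ref{marik}) on $[-1,1]$ precisely when $\beta=\alpha$ or $\beta\ge\alpha+1$. We know of no earlier result on $R_k$ with $d\ge3$ that covers a range of $\alpha\ne\beta$. The proof uses no generating function. It rests on a property of discrete orthogonal polynomials with an \emph{arbitrary} weight (Theorem \ref{thdisc}), which also covers the Hahn and Racah families.

One might expect, as for $d=2$, that suitable monotonicity conditions on the recurrence would imply the higher inequalities. The next theorem answers Krasikov's question and shows that the truth is quite different.

\begin{theorem}\label{thsym}
$(i)$ The polynomials (\ref{recsym}) satisfy (\ref{marik}) for all real $x$ if and only if $c_k=c_1k$, that is, they are rescaled Hermite polynomials.

\noindent$(ii)$ They satisfy (\ref{patr}) for $m=1,2,3$ and all real $x$ if and only if $c_k=k(Ak+B)$ with $A\ge0$, that is, they are rescaled Hermite or symmetric Meixner--Pollaczek polynomials. In this case (\ref{patr}) holds for every $m$.

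\noindent$(iii)$ Symmetric polynomials orthogonal on $[-1,1]$, with $p_k(1)=1$, satisfy (\ref{marik}) on $[-1,1]$ if and only if they are ultraspherical.
\end{theorem}

Without symmetry a few more orders are needed. Recall that a measure on $[-1,1]$ is in the Szeg\H{o} class if the density $w$ of its absolutely continuous part satisfies $\int_{-1}^1(1-x^2)^{-1/2}\log w(x)\,dx>-\infty$.

\begin{theorem}\label{thclass}
$(i)$ Let $p_k$ be orthogonal with respect to a measure in the Szeg\H{o} class, with $p_k(1)=1$, and let $d\ge7$. Then $\TI_d$ holds on $[-1,1]$ if and only if either $p_k=R_k$ with $\beta-\alpha\in W_d$, or
\begin{equation}\label{bs}
p_k(\cos\theta)=\cos k\theta-\kappa\tan\tfrac\theta2\,\sin k\theta\quad\text{for some }\kappa\ge0 .
\end{equation}
$(ii)$ Let $p_k$ be orthogonal with respect to a determinate measure on $[0,\infty)$ with unbounded support and no mass at $0$, with $p_k(0)=1$, and let $d\ge5$. Then $\TI_d$ holds on $[0,\infty)$ if and only if the measure is a Laguerre weight $Cx^\alpha e^{-cx}dx$.
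\end{theorem}

So, within these classes, the scope of Szeg\H{o}'s method is now known exactly. Neither the Szeg\H{o} condition nor the absence of a mass at $0$ can be dropped (Remark \ref{rem}). We do not classify the measures violating these assumptions, nor the general nonsymmetric families in the lower orders $d<7$ and $d<5$.

Section 2 collects background and two lemmas on real zeros. Theorem \ref{thjac} is proved in Section 3, and Theorems \ref{thsym} and \ref{thclass} in Section 4.

\section{Tur\'{a}n inequalities}

We have $J_{d,n}'=dJ_{d-1,n+1}$, and differentiating the reversed polynomial $z^dJ_{d,n}(1/z)$ gives a multiple of the reversed $J_{d-1,n}$. Hence $\TI_d$ implies $\TI_{d-1}$. Also, the numbers $N_{d,n}$ do not change when $u_k$ is multiplied by $\rho^k$ with real $\rho\ne0$.

The Laguerre--P\'{o}lya class consists of the locally uniform limits of real polynomials with only real zeros. It is closed under differentiation, and it contains every real entire function of exponential type with only real zeros. By the theorem of P\'{o}lya and Schur \cite{ps}, the series $\sum u_kz^k/k!$ belongs to this class if and only if all $J_{d,0}(u;z)$ have only real zeros. Equivalently, $u$ satisfies $\TI_d$ for all $d$. In that case (\ref{patr}) holds for all $m$ as well \cite{patrick}.

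The functions $e^{xz-c_1z^2/2}$ and $e^z\,{}_0F_1(\alpha+1;-xz)$ are in this class. They generate the monic Hermite polynomials and the Laguerre polynomials normalized at $0$, so these two families satisfy all the inequalities.

The first lemma is Laguerre's classical form of Rolle's theorem. Zeros are always counted with multiplicity.

\begin{lemma}\label{lag}
Let $P$ be a real polynomial of degree at most $d$, let $r$ be real, and suppose that $P_r=zP'-rP\not\equiv0$. If $r\notin[0,d]$, then $P_r$ has at least as many positive zeros as $P$. If $r\in[0,d]$, it has at most one fewer. The same holds for negative zeros.
\end{lemma}
\begin{proof}
Apply Rolle's theorem on $(0,\infty)$ to $z^{-r}P(z)$, whose derivative is $z^{-r-1}P_r(z)$. For $r<0$ this function tends to zero at $0$, and for $r>d$ it tends to zero at $\infty$, which gives the additional zero. For negative zeros use $P(-z)$.
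\end{proof}

The second lemma deals with the sequences that occur at the end points. Its content is a classical fact about zeros of hypergeometric polynomials; we include a short proof.

\begin{lemma}\label{wal}
Let $h_k=(c+\sigma)_k/(c)_k$, where $c>0$ and $c+\sigma>0$. For each $n\ge0$ and $d\ge2$ we have $N_{d,n}(h)=0$ if and only if $\sigma\in W_d$.
\end{lemma}
\begin{proof}
Replacing $c$ by $c+n$, we may take $n=0$. Then $J_{d,0}(h;-s)$ equals $H(s)={}_2F_1(-d,c+\sigma;c;s)$. Rodrigues' formula reads
$$(c)_d\,H(s)=s^{1-c}(1-s)^{d-\sigma}\varphi^{(d)}(s),\qquad\varphi(s)=s^{c+d-1}(1-s)^\sigma .$$
Let $\sigma\ge0$. For $i<d$ the derivative $\varphi^{(i)}$ vanishes at $0$, and for $i<\sigma$ it vanishes at $1$. By Rolle's theorem $H$ has at least $\min(d,\lceil\sigma\rceil)$ zeros in $(0,1)$. If $\sigma>d-2$, this gives $d-1$ real zeros, so all zeros are real. If $\sigma\le d-2$ is an integer, the remaining $d-\sigma$ zeros are at $s=1$.

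Now let $\sigma\notin W_d$. By Pfaff's transformation,
$$H(s)=(1-s)^dJ_{d,0}\Bigl(v;\frac s{s-1}\Bigr),\qquad v_0=1,\quad\frac{v_{i+1}}{v_i}=\frac{\sigma-i}{c+i}\ne0 .$$
These ratios are negative for $i=d-2$ and $i=d-1$. Their modulus $1-\frac{c+\sigma}{c+i}$ is larger for $i=d-1$. Hence $v_{d-1}^2<v_{d-2}v_d$, so the $(d-2)$th derivative of $J_{d,0}(v;\cdot)$ has nonreal zeros. Therefore $J_{d,0}(v;\cdot)$ and $H$ have nonreal zeros too.
\end{proof}

\section{Reduction to the end points}

We begin with a statement about the values of a discrete orthogonal polynomial at consecutive lattice points. For inequalities of a related type see \cite{kr03}. The idea is to apply Lemma \ref{lag} twice, running the recurrence from each of its two ends. One run produces negative zeros and the other produces positive zeros. Interlacing shows that the two runs together lose only as many zeros as we can afford.

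\begin{theorem}\label{thdisc}
Let $x_k=k$, or let $x_k=k(k+s)$ with $s>-1$. Let $q_0,\dots,q_M$ be orthogonal with respect to arbitrary positive weights at $x_0,\dots,x_M$. Given $\gamma_0,\dots,\gamma_M>0$, put $u^{(j)}_k=\gamma_kq_j(x_k)$. Then for $0\le j\le M$ and $n+d\le M$,
$$N_{d,n}(u^{(j)})\le N_{d,n}(u^{(0)})+N_{d,n}(u^{(M)}).$$
\end{theorem}
\begin{proof}
We may take the $q_j$ orthonormal. Their Jacobi matrix, of order $M+1$, has eigenvalues $0=x_0<\dots<x_M$ and eigenvectors $(q_0(x_k),\dots,q_M(x_k))$. The numbers $q_M(x_k)$ are nonzero and alternate in sign.

Deleting the row and column with index $j$ leaves two blocks. Let $f$ and $g$ be the characteristic polynomials of the upper and the lower block, of degrees $j$ and $M-j$. Solving the eigenvector equation from the top, and then from the bottom, gives
\begin{equation}\label{two}
u^{(j)}_k=Cf(x_k)\,u^{(0)}_k=C'g(x_k)\,u^{(M)}_k ,
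\end{equation}
where $C,C'\ne0$ do not depend on $k$.

By Cauchy's interlacing theorem, the zeros $\rho_1\le\dots\le\rho_M$ of $fg$ satisfy $x_{i-1}\le\rho_i\le x_i$. Moreover $\rho_1>x_0$, because the Jacobi matrix is irreducible. Hence, as a polynomial in $k$, the difference $x_k-\rho_i$ has a root $r_i\in[i-1,i]$. In the quadratic case its other root is $-\rho_i/r_i<0$.

Write $J^{(j)}=J_{d,n}(u^{(j)};z)$ and $N^{(j)}=N_{d,n}(u^{(j)})$. We may assume $J^{(j)}\not\equiv0$. Multiplying a sequence by $k-r$ applies the operator $z\frac d{dz}-(r-n)$ to its Jensen polynomial. Let $\nu_f$ and $\nu_g$ be the numbers of roots $r_i\in[n,n+d]$ coming from $f$ and from $g$.

The polynomial $J^{(0)}$ has degree $d$ and coefficients of one sign, so it has $d-N^{(0)}$ negative zeros. The coefficients of $J^{(M)}$ alternate, so it has $d-N^{(M)}$ positive zeros. By (\ref{two}) and Lemma \ref{lag}, $J^{(j)}$ has at least $d-N^{(0)}-\nu_f$ negative zeros and at least $d-N^{(M)}-\nu_g$ positive zeros.

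Let $e\in\{0,1,2\}$ be the number of vanishing terms among $u^{(j)}_n$ and $u^{(j)}_{n+d}$. The interval $[n,n+d]$ contains $r_{n+1},\dots,r_{n+d}$. It can also contain $r_n$, but only if $r_n=n$, and then $u_n^{(j)}=0$ by (\ref{two}). Likewise it contains $r_{n+d+1}$ only if $u^{(j)}_{n+d}=0$. It contains no other root. Thus $\nu_f+\nu_g\le d+e$.

It follows that $J^{(j)}$ has at least $d-e-N^{(0)}-N^{(M)}$ real zeros different from $0$. Its total number of zeros different from $0$ is at most $d-e$, and the result follows.
\end{proof}

For the classical finite families, duality turns the lattice variable into the degree. We take the needed formulas from \cite[Chapter 9]{kls}. The Hahn polynomials are
$$Q_k(j)={}_3F_2(-k,k+\alpha+\beta+1,-j;\,\alpha+1,-M;\,1),\qquad0\le j,k\le M .$$
For fixed $j$ this is a polynomial of degree $j$ in $x_k=k(k+\alpha+\beta+1)$, the dual Hahn polynomial. For $\alpha,\beta>-1$ the dual Hahn polynomials are orthogonal with respect to positive weights at $x_0,\dots,x_M$. By the Chu--Vandermonde sum,
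\begin{equation}\label{hahnends}
Q_k(0)=1=R_k(1),\qquad Q_k(M)=(-1)^k\frac{(\beta+1)_k}{(\alpha+1)_k}=R_k(-1).
\end{equation}
Theorem \ref{thdisc} and Lemma \ref{wal} now give the following.

\begin{theorem}\label{thhahn}
Let $\alpha,\beta>-1$ and $2\le d\le M$. Then $N_{d,n}(\{Q_k(j)\}_k)=0$ for all $0\le j\le M$ and $0\le n\le M-d$ if and only if $\beta-\alpha\in W_d$.
\end{theorem}

The same duality applies to Racah polynomials with positive weights and $\alpha+\beta>-2$. For them too, in any positive normalization, $\TI_d$ has to be checked only at the first and the last point of the support.

\begin{proof}[Proof of Theorem \ref{thjac}]
Fix $x\in[-1,1]$, and let $j=\lfloor M(1-x)/2\rfloor$. By Theorem \ref{thdisc} and (\ref{hahnends}), for $M\ge n+d$ the number $N_{d,n}(\{\gamma_kQ_k(j)\}_k)$ does not exceed the right hand side of (\ref{ends}). As $M\to\infty$,
$$Q_k(j)\to{}_2F_1\bigl(-k,k+\alpha+\beta+1;\alpha+1;\tfrac{1-x}2\bigr)=R_k(x).$$
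By Hurwitz's theorem, every nonreal zero of the limiting Jensen polynomial is a limit of nonreal zeros, with multiplicity. This proves (\ref{ends}).

For $(i)$, use (\ref{hahnends}) and Lemma \ref{wal} with $c=\alpha+1$ and $\sigma=\beta-\alpha$. For $(ii)$, the values at $1$ and $-1$ are $(\alpha+1)_k/k!$ and $(-1)^k(\beta+1)_k/k!$, so the lemma applies with $c=1$. Finally, $(iii)$ follows from $(i)$ and the P\'{o}lya--Schur theorem, since $\bigcap_dW_d=\{0,1,2,\dots\}$.
\end{proof}

\section{Recurrences from higher order Tur\'{a}n inequalities}

At the point of normalization the Jensen polynomial is $(1+z)^d$. A $d$-fold zero can split into real zeros only under very special perturbations, and this is the source of rigidity. Below, $\Delta$ is the forward difference in $k$.

\begin{lemma}\label{deg}
Let $u_k(\epsilon)=\sum_j(-\epsilon)^jD_j(k)$, $k\ge0$, be polynomials in $\epsilon$ with $D_0=1$. Suppose that $\TI_d$, $d\ge3$, holds along a sequence of positive $\epsilon\to0$. If $2j+1\le d$, then $D_j$ is a polynomial in $k$ of degree at most $2j$. If $D_1$ has degree at most one, then $D_2$ is a polynomial of degree at most two.
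\end{lemma}
\begin{proof}
Fix $n\ge0$ and $3\le r\le d$. The polynomial
$$\sum_{i=0}^r\binom ri u_{n+i}\,(w-1)^{r-i}=\sum_{i=0}^r\binom ri\Delta^iu_n\,w^{r-i}$$
has real zeros $w_1,\dots,w_r$, and its leading coefficient $u_n$ tends to $1$. We have
$$\sum w_i^2=r^2(\Delta u_n/u_n)^2-r(r-1)\Delta^2u_n/u_n=O(\epsilon).$$
Therefore $|\Delta^ru_n|=|u_n|\prod|w_i|=O(\epsilon^{r/2})$. Taking $r=2j+1$ gives $\Delta^{2j+1}D_j(n)=0$.

If $\Delta^2D_1\equiv0$, then $\sum w_i^2=O(\epsilon^2)$. Hence $\Delta^3u_n=O(\epsilon^3)$ and $\Delta^3D_2(n)=0$.
\end{proof}

For polynomials on $[-1,1]$ with $p_k(1)=1$ we put $\epsilon=1-x$. For polynomials on $[0,\infty)$ with $p_k(0)=1$ we put $\epsilon=x$ and change the signs of $b_k$ and $c_k$. In both cases all zeros lie in $\epsilon>0$, and (\ref{rec}) becomes
\begin{equation}\label{bd}
-\epsilon p_k=b_k(p_{k+1}-p_k)-c_k(p_k-p_{k-1}),\qquad c_0=0,\quad b_k,c_{k+1}>0 .
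\end{equation}
Write $p_k=\sum_j(-\epsilon)^jD_j(k)$ and $g_j=\Delta D_j$. Then $D_j(k)=0$ for $k<j$, and
\begin{equation}\label{coef}
b_kg_j(k)-c_kg_j(k-1)=D_{j-1}(k),\qquad j\ge1 .
\end{equation}
In particular $g_1>0$.

\begin{proof}[Proof of Theorem \ref{thsym}]
$(i)$ Put $u_k=x^{-k}p_k(x)$ and $\epsilon=x^{-2}$. Then $D_1(k)=c_0+\dots+c_{k-1}$. By Lemma \ref{deg} this is a polynomial of degree at most two, so $c_k=c_1k$. The converse was recalled in Section 2.

$(ii)$ With the same notation,
$$x^{-2k}T_k^{(m)}=(-1)^{m+1}\epsilon\,\Delta^{2m-1}c_{k-m}+O(\epsilon^2).$$
So $\Delta c_n\ge0$, $\Delta^3c_n\le0$ and $\Delta^5c_n\ge0$ for all $n\ge0$. A nonnegative concave sequence is nondecreasing. Applied to $\Delta c_n$, this gives $\Delta^2c_n\ge0$, so the nonnegative sequence $-\Delta^3c_n$ has a finite sum. Applied to $-\Delta^3c_n$, it shows that this sequence is nondecreasing. Hence $\Delta^3c_n\equiv0$, and $c_k=k(Ak+B)$ with $A\ge0$.

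Conversely, $A=0$ is the Hermite case. If $A>0$, we rescale $x$ so that $c_k=k(k+\lambda-1)$ with $\lambda>0$. Then $F(z)=\sum p_kz^k/k!$ satisfies $(1+z^2)F'=(x-\lambda z)F$, whence
$$F(z)=(1+z^2)^{-\lambda/2}e^{x\arctan z},\qquad F^{(n)}(z)=\frac{F(z)f_n(z)}{(1+z^2)^n},$$
where $f_n$ is a real polynomial of degree at most $n$. The function $F$ and its derivatives tend to zero at $\pm\infty$. By Rolle's theorem $f_n$ has $n$ real zeros. Consequently
$$F^{(n)}(iy)F^{(n)}(-iy)=(1-y^2)^{-\lambda-2n}f_n(iy)f_n(-iy)$$
has nonnegative Taylor coefficients in $y$. The coefficient of $y^{2m}$ is $2T^{(m)}_{n+m}/(2m)!$.

$(iii)$ Here $b_k+c_k=1$ and $g_1(0)=1$. By Lemma \ref{deg}, $g_1(k)=1+\gamma k$, and $\gamma\ge0$ because $g_1>0$. Then (\ref{coef}) gives $c_k=\gamma k/(2+\gamma(2k-1))$, so $\gamma>0$. With $\gamma=1/(\alpha+1)$ this is $c_k=k/(2k+2\alpha+1)$, the ultraspherical recurrence. The converse is the case $\beta=\alpha$ of Theorem \ref{thjac}.
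\end{proof}

In the nonsymmetric case there are two unknown sequences, and $D_1$, $D_2$ together determine them. For $k\ge1$ put $w_k=g_2(k)g_1(k-1)-g_2(k-1)g_1(k)$. From (\ref{coef}) with $j=1,2$ we get
\begin{equation}\label{bc}
b_kw_k=D_1(k)g_1(k-1)-g_2(k-1),\qquad c_kw_k=D_1(k)g_1(k)-g_2(k).
\end{equation}
We claim that $w_k>0$. The inequality $g_2\le D_1g_1$ holds at $0$, where both sides vanish. If it holds at $k-1$, then the first formula gives $w_k>0$, since $D_1$ is strictly increasing. The second formula then gives the inequality at $k$.

We shall use two operators on polynomials in a variable $t$:
$$\CM f=\frac{f(t+1)+f(t-1)}2-f(t),\qquad\CN f=\frac{f(t+1)-f(t-1)}2-2t\,\CM f .$$
They annihilate constants. With $y=t^2-\frac14$, they act on powers as follows.
$$\begin{array}{c|cccccc}
f&t&t^2&t^3&t^4&t^5&t^6\\\hline
\CM f&0&1&3t&6t^2+1&10t^3+5t&15t^4+15t^2+1\\
\CN f&1&0&1-3t^2&-8ty&1-15t^4&-8ty(3t^2+2)
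\end{array}$$

\begin{lemma}\label{five}
Suppose that the polynomials (\ref{bd}) satisfy $\TI_5$ along a sequence of positive $\epsilon\to0$. Then either they are rescaled Laguerre polynomials, or, after multiplying $\epsilon$ by a positive constant,
$$D_1=t^2-a^2,\qquad D_2=\sum_{i=0}^4A_it^i,\qquad t=k+a,\quad2a+1>0 .$$
In the second case, for $k\ge1$,
\begin{equation}\label{eta}
b_k+c_k=1-2t(b_k-c_k),\qquad D_j-\CM D_{j+1}=(b_k-c_k)\,\CN D_{j+1},
\end{equation}
and $\CN D_2=-w_k/2\ne0$. If $A_4=0$, then $c_k\ge Ck$ for some $C>0$. If $A_4\ne0$, then
\begin{equation}\label{asym}
b_k+c_k=\frac{1-2A_4}{4A_4}-\frac{3A_3(1+2A_4)}{32A_4^2\,t}+O(t^{-2}).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{deg}, $D_1$ and $D_2$ are polynomials of degrees at most $2$ and $4$. Suppose first that $D_1=\gamma k$. Then $D_2=\gamma'k(k-1)/2$ by the same lemma, and (\ref{bc}) and (\ref{coef}) give $c_k=c_1k$ and $b_k=c_1k+b_0$. This is the recurrence of $L_k^{(\alpha)}(\epsilon/c_1)/L_k^{(\alpha)}(0)$ with $\alpha+1=b_0/c_1$.

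Otherwise $D_1$ is quadratic. Since $g_1>0$, its leading coefficient is positive, and we scale it to $1$. Then $g_1(k)=2t+1$, and $2a+1=g_1(0)>0$. The left hand side of (\ref{coef}) equals
$$(b_k+c_k)\,\CM D_j+(b_k-c_k)\frac{D_j(k+1)-D_j(k-1)}2 .$$
Taking $j=1$ gives the first formula in (\ref{eta}), and the second follows by eliminating $b_k+c_k$. The identity $\CN D_2=-w_k/2$ is immediate from the definitions.

By the table, with a constant $K$,
\begin{equation}\label{U}
\begin{split}
U:=D_1-\CM D_2&=(1-6A_4)t^2-3A_3t+K,\\
\CN D_2&=-8A_4ty+A_3(1-3t^2)+A_1 .
\end{split}
\end{equation}
If $A_4=0$, then $w_k=O(k^2)$, while $c_kw_k\sim2k^3$ by (\ref{bc}). This gives $c_k\ge Ck$. If $A_4\ne0$, expanding $b_k+c_k=1-2tU/\CN D_2$ gives (\ref{asym}).
\end{proof}

Thus, for any measure, the fifth order inequality near the end point already forces $b_k$ and $c_k$, $k\ge1$, to be rational functions of $k$ of degree at most three.

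\begin{proof}[Proof of Theorem \ref{thclass}]
$(ii)$ Laguerre polynomials satisfy all the inequalities, so it remains to exclude the second case of Lemma \ref{five}. If $A_4\ne0$, the coefficients are bounded by (\ref{asym}), and then so is the support.

Let $A_4=0$. For the orthonormal polynomials of the normalized measure, the squared values at $0$ are $\pi_k=b_0\cdots b_{k-1}/(c_1\cdots c_k)$. By (\ref{coef}) we have $\Sigma_k:=\pi_0+\dots+\pi_k=\pi_kb_kg_1(k)$. Therefore
$$\frac{\Sigma_k}{\Sigma_{k-1}}=1+\frac1{c_kg_1(k-1)}=1+O(k^{-2}),$$
and $\sum\pi_k<\infty$. A determinate probability measure has mass $1/\sum\pi_k$ at $0$ \cite[Chapter 2]{akh}. This contradicts the assumption.

$(i)$ For Jacobi polynomials we have Theorem \ref{thjac}. For the family (\ref{bs}) and $0<\theta<\pi$, the Jensen polynomial has the form $C(1+ze^{i\theta})^d+\bar C(1+ze^{-i\theta})^d$ with $C\ne0$. Its zeros satisfy $|z+e^{-i\theta}|=|z+e^{i\theta}|$, so they are real. The points $x=\pm1$ follow by continuity.

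Conversely, assume $\TI_7$. In the Szeg\H{o} class the series $\sum a_k$ converges, by the Shohat--Nevai theorem \cite[Section 3.6]{simon}. Before rescaling we have $b_k+c_k=1-a_k$. Hence we are in the second case of Lemma \ref{five}, with $A_4\ne0$. In (\ref{asym}) the constant term must be positive and the term of order $1/t$ must vanish. So
$$0<A_4<\tfrac12,\qquad A_3=0 ,$$
and $U$ is even. There are two cases.

\emph{Case $A_1=0$.} By (\ref{eta}) and (\ref{U}), for $k\ge1$,
$$c_k=\frac{(1-2A_4)t^2-2A_4t+K}{4A_4\,t(2t-1)} .$$
By (\ref{bc}), the numerator multiplied by $2t+1$ is the polynomial $D_1g_1-g_2$, which vanishes at $k=0$. Since $2a+1\ne0$, the numerator equals $(1-2A_4)k(k+\beta)$ for some real $\beta$. Define $\alpha>-1$ by $\alpha+1=2A_4/(1-2A_4)$. The sum of the roots in $t$ gives $2a=\alpha+\beta+1$. Thus
$$D_1=k(k+\alpha+\beta+1),\qquad c_k=\frac{k(k+\beta)}{(\alpha+1)(2k+\alpha+\beta)(2k+\alpha+\beta+1)},$$
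and $c_1>0$ gives $\beta>-1$. These data determine $b_k$ through (\ref{coef}). They coincide with those of $R_k$, written in the variable $\frac{1-x}{2(\alpha+1)}$. The condition $a_k\to0$ fixes the scale of $\epsilon$, so $p_k=R_k$. Now $\beta-\alpha\in W_d$ by Theorem \ref{thjac}.

\emph{Case $A_1\ne0$.} By Lemma \ref{deg}, $D_3=\sum_{i=0}^6B_it^i$. Put $V=D_2-\CM D_3$. Eliminating $b_k-c_k$ from (\ref{eta}) with $j=1,2$ gives the polynomial identity $V\,\CN D_2=U\,\CN D_3$. Let $V_e$ and $V_o$ be the even and odd parts of $V$. Then $\deg V_e\le4$ and
$$V_o=(A_1-3B_3)t-B_5(10t^3+5t).$$
The even and odd parts of the identity are
\begin{align}
A_1V_e-8A_4ty\,V_o&=U\bigl(B_1+B_3(1-3t^2)+B_5(1-15t^4)\bigr),\label{even}\\
A_1V_o-8A_4ty\,V_e&=-8ty\,U\bigl(B_4+B_6(3t^2+2)\bigr).\label{odd}
\end{align}
The coefficient of $t^6$ in (\ref{even}) gives $(15-10A_4)B_5=0$, so $B_5=0$. Setting $t=\frac12$ in (\ref{odd}) then gives $3B_3=A_1$, so $V_o=0$. Now (\ref{even}) reads
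$$V=U\cdot(-t^2+\mathrm{const}),$$
and the coefficient of $t^4$ in $V$ is $6A_4-1$.

Suppose that $U\not\equiv0$. Comparing the last formula with (\ref{odd}) gives $3B_6=-A_4$. By the definition of $V$, its coefficient of $t^4$ is then $A_4-15B_6=6A_4$, a contradiction.

Hence $U\equiv0$, and by (\ref{eta}) $b_k=c_k$ is constant for $k\ge1$. Since $a_k\to0$, in the original scale we have $p_{k+1}=2xp_k-p_{k-1}$ for $k\ge1$. Writing $p_1=1-(1+\kappa)(1-x)$, we obtain the formula in (\ref{bs}). All zeros exceed $-1$, so $(-1)^kp_k(-1)=1+2\kappa k$ is positive for every $k$. Thus $\kappa\ge0$.
\end{proof}

\begin{remark}\label{rem}
Two examples show that the assumptions of Theorem \ref{thclass} are needed.

For $v>\lambda>0$ the recurrence
$$(k+\lambda)p_{k+1}-(2k+\lambda)p_k+kp_{k-1}=-(2k+v)(1-x)p_k$$
defines Pollaczek polynomials on $[-1,1]$. They are outside the Szeg\H{o} class, since $a_k=(v-\lambda)/(2k+v)$. Writing $\sum p_kz^k/k!=e^{xz}G(z)$, we find
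$$zG''+\lambda G'+\bigl((1-x^2)z+(v-\lambda)(1-x)\bigr)G=0 .$$
Let $|x|<1$, $G(z_0)=0$ and $Y(s)=G(z_0s)$. Integration by parts gives
$$\int_0^1s^\lambda|Y'|^2ds=(1-x^2)z_0^2\int_0^1s^\lambda|Y|^2ds+(v-\lambda)(1-x)z_0\int_0^1s^{\lambda-1}|Y|^2ds .$$
This is a real quadratic equation for $z_0$ with positive discriminant, so $z_0$ is real. Hence all $\TI_d$ hold on $[-1,1]$.

The polynomials $p_k=(1+Mk)L_k+ML_k'$, where $L_k=L_k^{(0)}$ and $M>0$, are orthogonal with respect to $e^{-x}dx+M\delta_0$ \cite{koorn}, and $p_k(0)=1$. Let $\phi(s)=\sum s^j/j!^2=\prod_i(1+s/s_i)$, where $s_i>0$. Then
$$\sum_kp_k\frac{z^k}{k!}=ze^z\phi(-xz)\Bigl(\frac1z+M+M(1+x)\sum_i\frac1{xz-s_i}\Bigr).$$
For $x\ge0$ the last factor has nonzero imaginary part off the real axis. Hence all $\TI_d$ hold on $[0,\infty)$.
\end{remark}

\end{document}
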